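\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\arabic{*}), ref=(\arabic{*})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\cspan}{\overline{span}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clco}{\overline{conv}}

\title[Delta- and Daugavet-points in classical spaces]
{An elementary approach to Delta- and Daugavet-points in classical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Abrahamsen, Haller, Lima, and Pirk proved that every $\Delta$-point
  of an $L_1$-space, of an $L_1$-predual, or of a M\"untz space
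  $M_0(\Lambda)$ with $\lambda_1\ge1$ is a Daugavet-point.
  We give a short proof that uses only textbook functional analysis
  and measure theory.

  In the M\"untz case, a brief induction replaces both the
  Clarkson--Erd\H{o}s--Schwartz theorem and the bounded Bernstein
  inequality. The argument applies to every M\"untz space, with or
  without the constants. We also shorten the proof that these spaces
  have the convex diametral local diameter two property.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space, $B_X$ and $S_X$ are its closed
unit ball and unit sphere, and $X^*$ is its dual. Given $x\in S_X$ and
$\eps>0$, put
\begin{equation*}
  \Delta_\eps(x)=\{y\in B_X:\|x-y\|\ge 2-\eps\}.
\end{equation*}
Following \cite{AHLP}, we call $x$ a \emph{$\Delta$-point} if the
closed convex hull $\clco\Delta_\eps(x)$ contains $x$ for every
$\eps>0$, and a \emph{Daugavet-point} if it equals $B_X$ for every
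$\eps>0$. The second condition clearly implies the first.

The main result of Abrahamsen, Haller, Lima, and Pirk
\cite[Theorems~3.1, 3.4, 3.7, and 3.13]{AHLP} is that the converse
holds in $L_1(\mu)$ for $\sigma$-finite $\mu$, in $C(K)$ and all other
$L_1$-preduals, and in the M\"untz spaces $M_0(\Lambda)$ with
$\lambda_1\ge1$. They also describe the points explicitly in
$L_1(\mu)$, $C(K)$, and $M_0(\Lambda)$. Our purpose is to prove all
four theorems by simpler means.

The M\"untz case is the deepest. Its proof in \cite{AHLP} needs two
theorems from approximation theory. The full
Clarkson--Erd\H{o}s--Schwartz theorem \cite{E} shows that a function
with $|f(1)|<\|f\|$ attains its norm at only finitely many points, and
the bounded Bernstein inequality of Borwein and Erd\'elyi \cite{BE}
controls the unit ball near those points. The later treatment by
Mart\'in, Perreau, and Rueda Zoca \cite{MPR} quotes this part of the
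argument from \cite{AHLP}. We use neither theorem. In their place we
prove one estimate, Lemma~\ref{lem:decay}, by observing that
$p(rt)-r^\lambda p(t)$ has no term in $t^\lambda$.

For $L_1$-preduals, the proof in \cite{AHLP} represents the bidual as
a $C(K)$ space and applies local reflexivity. Mart\'in and Rueda Zoca
\cite[Section~3]{MR} found a description by extreme points of
$B_{X^*}$, which they proved with $L$-projections and a sequence
constructed in the bidual. We obtain their description from the
triangle inequality in $X^*$.

Section~\ref{sec:prel} contains a compactness lemma that rules out
$\Delta$-points in both of these classes. The main result is proved in
Section~\ref{sec:classes} (see Theorems~\ref{thm:L1},
\ref{thm:predual}, and \ref{thm:muntz}, and Corollary~\ref{cor:CK}).
Section~\ref{sec:convex} adds a short proof of
\cite[Theorem~5.7]{AHLP}. The other results of \cite{AHLP}, such as
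those on absolute sums, are not revisited.

\section{Preliminaries}\label{sec:prel}

We first put the usual description by slices into sequential form.
For $x\in S_X$ and $x^*\in S_{X^*}$, consider the condition
\begin{equation}\label{eq:far}
  x^*(y_n)\to1\ \text{ and }\ \|x-y_n\|\to2
  \quad\text{for some }(y_n)\subset B_X.
\end{equation}

\begin{lem}\label{lem:HB}
  Let $x\in S_X$.
  \begin{enumerate}
  \item If $x$ is a $\Delta$-point, then \eqref{eq:far} holds whenever
    $\|x^*\|=x^*(x)=1$.
  \item If \eqref{eq:far} holds for all $x^*\in S_{X^*}$, then $x$ is
    a Daugavet-point.
  \end{enumerate}
\end{lem}

\begin{proof}
  Condition \eqref{eq:far} says that, for every $\eps>0$, the supremum
  of $x^*$ over $\Delta_\eps(x)$, or equivalently over
  $\clco\Delta_\eps(x)$, is $1$. This gives (1), and (2) follows from
  the separation theorem.
\end{proof}

A set $E\subset B_{X^*}$ is \emph{norming} if
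$\|y\|=\sup_{e\in E}e(y)$ for all $y\in X$. We write
\begin{equation*}
  E(x,\eps)=\{e\in E: e(x)>1-\eps\}.
\end{equation*}
The next lemma is a qualitative variant of a criterion of Abrahamsen,
Lima, Martiny, and Perreau \cite[Section~3]{ALMP}, which involves the
measure of non-compactness of weak$^*$ slices. The idea of averaging
functionals that norm $x$ is already present in \cite{AHLP,ALMP,MR}.

\begin{lem}\label{lem:compact}
  Let $E\subset B_{X^*}$ be norming and let $x\in S_X$. If
  $E(x,\eps)$ is relatively norm compact for some $\eps>0$, then $x$
  is not a $\Delta$-point.
\end{lem}

\begin{proof}
  Let $C$ be the norm closure of $E(x,\eps)$. The set
  $H=\{h\in C:h(x)=1\}$ is non-empty and compact. Take a dense
  sequence $(h_k)_{k\ge1}$ in $H$, with repetitions allowed, and put
  $x^*=\sum_k2^{-k}h_k$. Then $\|x^*\|=x^*(x)=1$.

  Suppose that $x$ is a $\Delta$-point, and take $(y_n)$ as in
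  \eqref{eq:far}. For each $k$,
  \begin{equation*}
    0\le 1-h_k(y_n)\le 2^k\bigl(1-x^*(y_n)\bigr)\to0,
  \end{equation*}
  so by density $h(y_n)\to1$ for every $h\in H$. Choose $e_n\in E$
  with $e_n(x-y_n)\to2$. Then $e_n(x)\to1$ and $e_n(y_n)\to-1$.
  Thus $e_n\in C$ eventually, and a subsequence converges in norm to
  some $h\in H$. Along this subsequence $h(y_n)\to-1$, a
  contradiction.
\end{proof}

\section{$\Delta$- and Daugavet-points in three classes of spaces}
\label{sec:classes}

In each theorem of this section, (1) $\Rightarrow$ (2) holds by
definition, so we prove only the other two implications.

\subsection{$L_1(\mu)$ spaces}

Let $(\Omega,\Sigma,\mu)$ be any measure space. An \emph{atom} is a
set of finite positive measure that cannot be split into two sets of
positive measure. If $u,v\in S_{L_1(\mu)}$ and $v$ vanishes outside
$A\in\Sigma$, then the triangle inequality gives
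\begin{equation}\label{eq:L1}
  \|u-v\|\ge\int_{\Omega\setminus A}|u|\,d\mu+\int_A(|v|-|u|)\,d\mu
  =2-2\int_A|u|\,d\mu.
\end{equation}

\begin{thm}\label{thm:L1}
  For $f\in S_{L_1(\mu)}$, these conditions are equivalent:
  \begin{enumerate}
  \item $f$ is a Daugavet-point;
  \item $f$ is a $\Delta$-point;
  \item the set $\{f\ne0\}$ contains no atom.
  \end{enumerate}
\end{thm}

\begin{proof}
  (2) $\Rightarrow$ (3). Here we follow \cite{AHLP}. Suppose that
  $A\subset\{f\neq0\}$ is an atom. Measurable functions are a.e.\
  constant on $A$, so after a change of sign $c=\int_Af\,d\mu>0$.
  If $\|g\|\le1$ and $d=\int_Ag\,d\mu\ge c/2$, then
  \begin{equation*}
    \|f-g\|\le|c-d|+(1-c)+(1-d)=2-2\min\{c,d\}\le2-c.
  \end{equation*}
  Hence $\Delta_{c/2}(f)$ lies in the closed half-space
  $\{g:\int_Ag\,d\mu\le c/2\}$, which does not contain $f$.

  (3) $\Rightarrow$ (1). We use the standard splitting argument for
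  the Daugavet property of $L_1[0,1]$. The finite measure $|f|\,d\mu$
  is atomless. Given $\eps>0$, we can therefore partition $\Omega$
  into measurable sets $A_1,\dots,A_m$ with
  $\int_{A_i}|f|\,d\mu\le\eps/2$. Every $g\in S_{L_1(\mu)}$ is a
  convex combination of the functions $g\chi_{A_i}/\|g\chi_{A_i}\|$
  with $g\chi_{A_i}\neq0$, and these belong to $\Delta_\eps(f)$ by
  \eqref{eq:L1}. Thus $B_{L_1(\mu)}=\conv\Delta_\eps(f)$.
\end{proof}

\subsection{$L_1(\mu)$-preduals and $C(K)$ spaces}

The extreme points of a dual ball form a norming set, by the
Krein--Milman theorem. Recall also that the extreme points of
$B_{L_1(\mu)}$ are the functions $\pm\chi_A/\mu(A)$ with $A$ an atom.
Any two of them are therefore equal up to sign or disjointly
supported. Condition (3) below is due to Mart\'in and Rueda Zoca
\cite{MR}. The passage from distances in $X^*$ to distances in $X$ is
familiar from the theory of the Daugavet property \cite{KSSW}.

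\begin{thm}\label{thm:predual}
  Suppose that $X^*=L_1(\mu)$ isometrically, and let $E$ be the set of
  extreme points of $B_{X^*}$. For $x\in S_X$, these conditions are
  equivalent:
  \begin{enumerate}
  \item $x$ is a Daugavet-point;
  \item $x$ is a $\Delta$-point;
  \item $E(x,\eps)$ is infinite for every $\eps>0$.
  \end{enumerate}
\end{thm}

\begin{proof}
  (2) $\Rightarrow$ (3) follows from Lemma~\ref{lem:compact}, since
  finite sets are compact.

  (3) $\Rightarrow$ (1). Choose distinct $e_n\in E(x,1/n)$. As
  $e_n(x)>0$, no two of them are opposite, so their supports $A_n$ are
  disjoint up to null sets. Let $x^*\in S_{X^*}$. Then
  $\int_{A_n}|x^*|\,d\mu\to0$, and \eqref{eq:L1} gives
  $\|x^*-e_n\|\to2$. Pick $y_n\in B_X$ with $(x^*-e_n)(y_n)\to2$.
  Then $x^*(y_n)\to1$ and $e_n(y_n)\to-1$, so
  $\|x-y_n\|\ge e_n(x-y_n)\to2$. Now apply Lemma~\ref{lem:HB}.
\end{proof}

\begin{cor}\label{cor:CK}
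  Let $K$ be an infinite compact Hausdorff space. The $\Delta$-points
  and the Daugavet-points of $C(K)$ are exactly the $f\in S_{C(K)}$
  with $|f(t)|=1$ at some limit point $t$ of $K$.
\end{cor}

\begin{proof}
  The space $C(K)$ is an $L_1$-predual, and $E$ consists of the signed
  point evaluations $\pm\delta_t$. So condition (3) says that
  $\{|f|>1-\eps\}$ is infinite for every $\eps>0$. This holds if
  $|f|=1$ at a limit point. Otherwise, since the limit points form a
  compact set, some $\{|f|\ge1-\eps\}$ consists of isolated points.
  Being compact, it is finite.
\end{proof}

\subsection{M\"untz spaces}

Fix $\Lambda=(\lambda_n)_{n\ge0}$ with
$0=\lambda_0<\lambda_1<\dotsb$ and $\sum_{n\ge1}1/\lambda_n<\infty$.
The associated M\"untz spaces are the subspaces
\begin{equation*}
  M(\Lambda)=\cspan\{t^{\lambda_n}:n\ge0\},\qquad
  M_0(\Lambda)=\cspan\{t^{\lambda_n}:n\ge1\}
\end{equation*}
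of $C[0,1]$. From now on, the norm of a function is its supremum norm
on $[0,1]$.

\begin{lem}\label{lem:decay}
  Let $0<\alpha_1<\dots<\alpha_m$ and $\sigma=\sum_{k=1}^m1/\alpha_k$.
  Then every $p\in\linspan\{t^{\alpha_1},\dots,t^{\alpha_m}\}$
  satisfies
  \begin{equation*}
    |p(t)|\le(25^{\sigma}t)^{\alpha_1/2}\,\|p\|,\qquad 0\le t\le1.
  \end{equation*}
\end{lem}

\begin{proof}
  We use induction on $m$. For $m=1$ we have
  $|p(t)|=t^{\alpha_1}\|p\|$, which suffices. Let $m>1$ and $\|p\|=1$.
  Put $\beta=\alpha_1/2$ and $a=25^{\sigma-1/\alpha_1}\ge1$, and
  define $r\in(0,1)$ by $r^\beta=1/2$. Since $r^{\alpha_1}=1/4$, the
  function
  \begin{equation*}
    q(t)=p(rt)-\tfrac14p(t)
  \end{equation*}
  lies in $\linspan\{t^{\alpha_2},\dots,t^{\alpha_m}\}$, and
  $\|q\|\le5/4$. Therefore
  \begin{equation*}
    |q(t)|\le\tfrac54(at)^\beta,\qquad 0\le t\le1.
  \end{equation*}
  Indeed, this is trivial when $at\ge1$. When $at<1$ it follows from
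  the induction hypothesis, because $\alpha_2/2>\beta$.

  The function $|p(t)|/t^\beta$ tends to $0$ at $0$, so it attains its
  maximum $M$ at some $t_0\in(0,1]$. If $t_0\ge r$, then
  $M\le r^{-\beta}=2$. Otherwise $t_0=rt$ with $0<t<1$, and
  \begin{equation*}
    \tfrac12Mt^\beta=|p(rt)|\le\tfrac14|p(t)|+|q(t)|
    \le\tfrac14Mt^\beta+\tfrac54a^\beta t^\beta.
  \end{equation*}
  In both cases $M\le5a^\beta=25^{\sigma\beta}$, as required.
\end{proof}

\begin{rem}
  Bounds for M\"untz polynomials away from $1$ are classical (see
  \cite{BE} and the survey \cite{A}). The point of
  Lemma~\ref{lem:decay} is its proof, which we have not seen
  elsewhere. A different recursion over the exponents appears in von
  Golitschek's proof of the density half of M\"untz's theorem
  \cite[Section~2.2]{A}.
\end{rem}

In the next proof, the spikes $h_n$ and the perturbations $g_n$ are
taken from \cite[Lemma~3.10 and Proposition~3.11]{AHLP}. As in
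\cite{MPR}, weak convergence makes explicit convex combinations
unnecessary. Tails of finite codimension in M\"untz spaces were also
used by Martiny \cite{M}.

\begin{thm}\label{thm:muntz}
  Let $X$ be $M(\Lambda)$ or $M_0(\Lambda)$. For $f\in S_X$, these
  conditions are equivalent:
  \begin{enumerate}
  \item $f$ is a Daugavet-point;
  \item $f$ is a $\Delta$-point;
  \item $|f(1)|=1$.
  \end{enumerate}
\end{thm}

\begin{proof}
  (2) $\Rightarrow$ (3). Suppose that $|f(1)|<1$, and choose
  $s\in(0,1)$ and $\eps>0$ with $|f|\le1-\eps$ on $[s,1]$. For the
  norming set $E=\{\pm\delta_t:0\le t\le1\}\subset B_{X^*}$ we have
  \begin{equation*}
    E(f,\eps)\subset D:=\{\pm\delta_t:0\le t\le s\}.
  \end{equation*}
  By Lemma~\ref{lem:compact}, it suffices to show that $D$ is totally
  bounded.

  For $N\ge1$, put $Y_N=\linspan\{t^{\lambda_n}:n\ge N\}$ and
  $\sigma_N=\sum_{n\ge N}1/\lambda_n$. The annihilator
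  $Y_N^\perp\subset X^*$ is finite dimensional, since its elements are
  determined by their values on the remaining monomials. By the
  Hahn--Banach theorem and Lemma~\ref{lem:decay},
  \begin{equation*}
    \sup_{e\in D}\operatorname{dist}(e,Y_N^\perp)
    =\sup_{e\in D}\bigl\|e|_{Y_N}\bigr\|
    \le(25^{\sigma_N}s)^{\lambda_N/2}.
  \end{equation*}
  The right side tends to $0$, because $25^{\sigma_N}s\to s<1$ and
  $\lambda_N\to\infty$. Thus the bounded set $D$ lies uniformly as
  close as we wish to a finite dimensional subspace, and so it is
  totally bounded.

  (3) $\Rightarrow$ (1). By symmetry, assume that $f(1)=1$. Choose
  $s_n\in(0,1)$ with $s_n^{\lambda_n}\to1$; in particular $s_n\to1$.
  Then choose $m_n>n$ with $s_n^{\lambda_{m_n}}\to0$. The functions
  $h_n(t)=t^{\lambda_n}-t^{\lambda_{m_n}}$ satisfy
  \begin{equation*}
    0\le h_n(t)\le t^{\lambda_n},\qquad h_n(1)=0,\qquad h_n(s_n)\to1.
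  \end{equation*}
  Given $g\in B_X$, define $g_n\in X$ by
  \begin{equation*}
    g_n=g-(1+g(1))h_n=\bigl[(1-h_n)g-h_n\bigr]+(g-g(1))h_n.
  \end{equation*}
  The bracket takes values in $[-1,1]$. The last term tends to $0$
  uniformly, because $g$ is continuous at $1$ and $h_n\to0$ uniformly
  on compact subsets of $[0,1)$. Hence
  $c_n=\max\{1,\|g_n\|\}\to1$.

  Put $y_n=g_n/c_n\in B_X$. Since $y_n(s_n)\to-1$ and $f(s_n)\to1$, we
  have $\|f-y_n\|\to2$. Moreover $y_n\to g$ pointwise, and hence
  weakly by dominated convergence. Closed convex sets are weakly
  closed, so $g\in\clco\Delta_\eps(f)$ for every $\eps>0$.
\end{proof}

\section{The convex DLD2P in M\"untz spaces}\label{sec:convex}

A space has the \emph{convex diametral local diameter two property}
(convex DLD2P) if the closed convex hull of its $\Delta$-points is the
whole unit ball. We use the decomposition from
\cite[Theorem~5.7]{AHLP}. There its norm is estimated by Descartes'
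rule of signs and a case analysis of two derivatives; taking
logarithms avoids both.

\begin{thm}
  The spaces $M(\Lambda)$ and $M_0(\Lambda)$ have the convex DLD2P.
\end{thm}

\begin{proof}
  Let $p$ be a finite linear combination of the monomials of the
  space, with $\|p\|<1$. Such functions are dense in the ball. For
  $\theta=\pm1$, the function
  \begin{equation*}
    w_\theta(t)=\frac{1-\theta p(t)}{1-\theta p(1)}
  \end{equation*}
  is positive and continuous on $[0,1]$, is differentiable at $1$, and
  has $w_\theta(1)=1$. So $\log w_\theta(t)/\log t$ has finite limits
  at $0$ and $1$, and is bounded on $(0,1)$. Choose $n\ge1$ such that
  $\lambda_n$ is an upper bound for both signs. Then
  $t^{\lambda_n}\le w_\theta(t)$ on $[0,1]$.

  Put $p_\theta(t)=p(t)+(\theta-p(1))t^{\lambda_n}$. The last
  inequality gives
  \begin{equation*}
    -1\le\theta p(t)\le\theta p_\theta(t)
    =\theta p(t)+(1-\theta p(1))t^{\lambda_n}\le1,
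  \end{equation*}
  and $p_\theta(1)=\theta$. By Theorem~\ref{thm:muntz}, both $p_1$ and
  $p_{-1}$ are Daugavet-points. Finally,
  \begin{equation*}
    p=\frac{1+p(1)}2\,p_1+\frac{1-p(1)}2\,p_{-1}.\qedhere
  \end{equation*}
\end{proof}

\end{document}
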